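# Latent nulls and directional error control for arbitrary false discovery rate procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directional guarantees for false discovery rate (FDR) procedures have mostly been proved one procedure at a time. We prove one for all procedures that use two-sided $p$-values. For independent normal or $t$ statistics, any such procedure with FDR level $q$ misclassifies signs at rate at most $q/2$. When no effect is exactly zero, every such procedure, adaptive or not, may therefore be run at twice the target level. We also find the best constant for an arbitrary sampling distribution. The unspent half of the level pays for bounded sign-determining confidence intervals for all discoveries of Storey's procedure, which answers a question of Leung and Tran. Finally, we give two finite-sample guarantees for the two-sided Benjamini–Hochberg procedure under a class of Gaussian noise models that includes those in which it was recently shown to fail.

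## 1. Introduction

Let $z_1,\dots,z_m$ be noisy measurements of effects $\theta_1,\dots,\theta_m$, with two-sided $p$-values $p_1,\dots,p_m$. A procedure selects a set $\mathcal R\subseteq[m]=\{1,\dots,m\}$ and reports the sign of $z_i$ for each $i\in\mathcal R$. For events $E_1,\dots,E_m$, write
$$
\operatorname{Rate}(E_i)=\mathbb E\left[\frac{\sum_{i\in\mathcal R}\mathbf 1(E_i)}{1\vee|\mathcal R|}\right].
$$
The false discovery rate of Benjamini and Hochberg (1995) and its directional version are
$$
\mathrm{FDR}=\operatorname{Rate}(\theta_i=0),\qquad
\mathrm{FDR}_{\rm dir}=\operatorname{Rate}(\operatorname{sgn}z_i\ne\operatorname{sgn}\theta_i).
$$
One may instead classify the selected effects as positive or non-positive (Guo and Romano, 2015; Weinstein and Yekutieli, 2020). This gives the *false sign rate*
$$
\mathrm{FSR}=\operatorname{Rate}(W_i),\qquad
W_i=\{z_i>0,\ \theta_i\le0\}\cup\{z_i<0,\ \theta_i>0\}.
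$$
Tukey (1991) argued that effects are never exactly zero. In that case $\mathrm{FDR}=0$ and $\mathrm{FDR}_{\rm dir}=\mathrm{FSR}$.

Williams, Jones and Tukey (1999) conjectured that the Benjamini–Hochberg (BH) procedure at level $q$ then errs at rate at most $q/2$. Benjamini and Yekutieli (2005) proved this under independence. Adaptive procedures are harder to treat, because they relax their thresholds when few effects appear to be zero, although any effect can receive the wrong sign. Leung and Tran (2022) proved $\mathrm{FDR}_{\rm dir}\le q$ for two of them: the procedure of Storey, Taylor and Siegmund (2004), which we call STS, and a masking procedure. They asked for adaptive sign-determining confidence intervals, and they studied dependence only by simulation.

For the familywise error rate, directional results go back to Shaffer (1980) and Finner (1999). The closest general argument is that of Heller and Solari (2024), which builds on Zhao, Small and Su (2019) and Ellis, Pecanka and Goeman (2020). They condition on the observed signs, which makes the $p$-values of the wrongly signed statistics conservative. Their subject is closed testing, but the same argument gives $\mathrm{FDR}_{\rm dir}\le q$ for any FDR procedure that tolerates conservative nulls. It does not give the factor $1/2$.

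Our approach is to find, in data that may contain no true null, a random set of *latent nulls*. Given this set, its members behave like true nulls, and every wrong sign lies inside it.

- Section 2 shows that the bound $q/2$ holds for every FDR procedure based on two-sided $p$-values. It also determines the best such constant for every sampling distribution.
- Section 3 constructs adaptive sign-determining intervals.
- Section 4 treats dependent Gaussian noise.

The proofs are in the appendices.

### 1.1. Notation and assumptions

We write $x_+=x\vee0$, and $\Phi$ for the standard normal distribution function, with $\bar\Phi=1-\Phi$. When $\theta_i=\theta$, the statistic $z_i$ has a positive continuous density $f_{i,\theta}$ and distribution function $F_{i,\theta}$. Its $p$-value is $p_i=2F_{i,0}(-|z_i|)$.

**Assumption 1.** Each $f_{i,0}$ is known and symmetric about zero.

**Assumption 2.** The ratio $f_{i,\theta}/f_{i,0}$ is nondecreasing for $\theta>0$ and nonincreasing for $\theta<0$.

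Both hold in the *normal or $t$ model*, where each $z_i$ is normal with mean $\theta_i$ and known variance, or noncentral $t$ with noncentrality $\theta_i$.

A *procedure* is a measurable rule $\mathcal R=\mathcal R(p_1,\dots,p_m,\omega)$, where $\omega$ is auxiliary randomness independent of the data. It has *level $q$* if
$$
\mathbb E\left[\frac{|\mathcal R\cap N|}{1\vee|\mathcal R|}\right]\le q \tag{1.1}
$$
whenever $N\subseteq[m]$, the $p$-values are independent, and those indexed by $N$ are uniform. The other $p$-values may have any distributions. This is the usual form of an FDR guarantee under independence. We assume no monotonicity or symmetry of the rule.

The procedure *tolerates conservative nulls* if (1.1) still holds when uniformity is weakened to $P(p_i\le t)\le t$ for all $t$.

## 2. Directional control with an arbitrary FDR procedure

**Theorem 2.1 (Directional control of every procedure).** *Let $z_1,\dots,z_m$ be independent and satisfy Assumptions 1 and 2, and let $\mathcal R$ have level $q$. Then, for every $\boldsymbol\theta$:*

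*(a) $\mathrm{FDR}_{\rm dir}\le q$.*

*(b) In the normal or $t$ model,*
$$
\mathrm{FSR}\le\frac q2
\qquad\text{and}\qquad
\mathrm{FDR}_{\rm dir}=\mathrm{FSR}+\frac{\mathrm{FDR}}2\le\frac{q+\mathrm{FDR}}2. \tag{2.1}
$$

*(c) If $\mathcal R$ tolerates conservative nulls, then (2.1) holds under Assumptions 1 and 2 alone.*

The theorem covers STS, the two-stage procedure of Benjamini, Krieger and Yekutieli (2006), and the step-down procedure of Gavrilov, Benjamini and Sarkar (2009). It also covers masking, covariate-assisted and online procedures applied to two-sided $p$-values, whenever they satisfy (1.1).

Recall that STS is the step-up procedure with critical values
$$
\lambda\wedge\frac{qk}{m\hat\pi},\quad k\in[m],\qquad
\hat\pi=\frac{1+|\{i:p_i>\lambda\}|}{(1-\lambda)m}, \tag{2.2}
$$
for a fixed $\lambda\in(0,1)$. When no effect is zero, (2.1) improves the bound $q$ of Leung and Tran (2022) to $q/2$. STS at level $2q$ has $\mathrm{FSR}\le q$ for every $\boldsymbol\theta$. Whenever $\hat\pi\le1$ and $2q\le\lambda$, it makes every discovery of Procedure 6 of Guo and Romano (2015), which is BH at level $2q$.

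The factor $1/2$ is sharp for every procedure that exhausts its level. Indeed, a selected zero effect is declared positive with conditional probability $1/2$, so $\mathrm{FSR}\ge\mathrm{FDR}/2$.

Theorem 2.1 follows from a statement that involves no procedure.

**Theorem 2.2 (Latent nulls).** *Let $z_1,\dots,z_m$ be independent and satisfy Assumptions 1 and 2. On an enlarged probability space there is a random set $I\subseteq[m]$ such that:*

*(i) almost surely, $I$ contains every $i$ with $\operatorname{sgn}z_i\ne\operatorname{sgn}\theta_i$;*

*(ii) given $I$, the $p$-values are independent, and those indexed by $I$ are uniform.*

*In the normal or $t$ model, $I$ can be chosen so that also:*

*(iii) given $I$ and all the $p$-values, the events $W_i$, $i\in I$, are independent and have probabilities at most $1/2$.*

*Under Assumptions 1 and 2 alone, (i)–(iii) can be achieved with "uniform" in (ii) replaced by "conservative".*

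The set $I$ depends on $\boldsymbol\theta$ and is used only in the analysis.

**Remarks.**

(a) *Other error rates.* By (i) and (ii), any guarantee under independence for a loss that increases with the set of false discoveries also holds for wrong signs. This includes the familywise error rate and tail probabilities of the false discovery proportion.

(b) *Confidence bounds.* Suppose that a set $S$ and a bound $\bar V$ are computed from the $p$-values, and that $S$ contains at most $\bar V$ nulls with probability at least $1-\alpha$ in the setting of (1.1). In the normal or $t$ model, (iii) shows that the number of misclassified signs in $S$ is at most the $(1-\delta)$-quantile of $\mathrm{Binomial}(\bar V,1/2)$, with probability at least $1-\alpha-\delta$.

(c) *Small effects.* For $z_i\sim N(\theta_i,1)$, the construction gives $P(i\in I\mid p_1,\dots,p_m)=1/\cosh(\theta_iz_i)$. Every level-$q$ procedure therefore satisfies
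$$
\mathbb E\left[\frac1{1\vee|\mathcal R|}\sum_{i\in\mathcal R}\frac1{\cosh(\theta_iz_i)}\right]\le q .
$$
So an FDR guarantee limits the share of negligible effects among the discoveries, even if no point null is true.

### 2.1. The best constant for an arbitrary model

We now drop Assumptions 1 and 2. Consider any joint distribution $Q$ of a $p$-value $p$ and an error event $E$ of positive probability. Let $g$ be the density of $p$, and let $h\le g$ be its sub-density on $E$, so that $Q(p\in A,\ E)=\int_Ah$. Define
$$
\kappa(Q)=\frac{\operatorname{ess\,sup}h}{\operatorname{ess\,inf}g}\in(0,\infty].
$$

**Theorem 2.3 (Exact transfer constant).**

*(a) If the pairs $(p_i,\mathbf 1(E_i))$ are independent with distributions $Q_i$, then every level-$q$ procedure satisfies $\operatorname{Rate}(E_i)\le q\max_i\kappa(Q_i)$.*

*(b) Let $0<\kappa'<\kappa(Q)$. For every sufficiently small $q$, there are an $m$ and a level-$q$ procedure with $\operatorname{Rate}(E_i)>\kappa'q$ when the pairs are independent with distribution $Q$.*

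In the normal or $t$ model with $E_i=W_i$, we have $\kappa=1/2$ at every value of $\theta_i$. For a Cauchy location family, $h(t)\to1/2$ as $t\to0$ and $g(1)=1/(1+\theta^2)$. Hence $\kappa\ge(1+\theta^2)/2$, and no constant works for all $\theta$. This is the family in which Shaffer (1980) found a directional failure of Holm's procedure.

## 3. Adaptive sign-determining confidence intervals

In this section $z_i\sim N(\theta_i,1)$ independently. An interval is *sign-determining* if it lies in $(0,\infty)$ or in $(-\infty,0]$. The false coverage rate is $\mathrm{FCR}=\operatorname{Rate}(\theta_i\notin CI_i)$. Weinstein and Yekutieli (2020) constructed such intervals with a non-adaptive selection rule. Leung and Tran (2022, Section 5) asked for nontrivial ones with a selection rule such as STS.

Call a procedure *stable* if, for each $i$, there are $t_i\in(0,1]$ and $k_i\ge1$, depending only on $\omega$ and $(p_j)_{j\ne i}$, such that
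$$
i\in\mathcal R\iff p_i\le t_i,\qquad\text{and}\qquad|\mathcal R|=k_i\ \text{ when }i\in\mathcal R .
$$
STS is stable, and $t_i=\lambda\wedge q|\mathcal R|/(m\hat\pi)$ for each selected $i$; see Appendix B.1.

Our intervals use the truncated normal pivot of conditional selective inference (Weinstein, Fithian and Benjamini, 2013; Lee et al., 2016). Conditional intervals need not determine signs. Theorem 2.1 bounds the cost of making them do so.

> **Algorithm 1: Sign-determining intervals after a stable procedure**
>
> **Input:** $z_1,\dots,z_m$, a stable procedure, and $\gamma\in(0,1)$.
>
> 1. Compute $\mathcal R$ and $b=\Phi^{-1}(1-\gamma/2)$. For $i\in\mathcal R$, put $c_i=\Phi^{-1}(1-t_i/2)$.
> 2. For $i\in\mathcal R$, let $L_i$ solve $\bar\Phi(|z_i|-L_i)/\bar\Phi(c_i-L_i)=\gamma/2$, and put $\ell_i=L_i\vee0$.
>
> **Output:** $CI_i=(\ell_i,\ z_i+b]$ if $z_i>0$, and $CI_i=[z_i-b,\ -\ell_i]$ if $z_i<0$.

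**Theorem 3.1 (FCR control).** *If the procedure is stable and has level $q'$, then Algorithm 1 returns bounded, nonempty, sign-determining intervals with*
$$
\mathrm{FCR}\le\gamma+(1-\gamma)\,q'/2 .
$$
*In particular, the choices $q'=q$ and $\gamma=q/(2-q)$ give $\mathrm{FCR}\le q$. If $|z_i|\ge c_i+b'$, where $b'=\Phi^{-1}(1-\gamma/4)$, then $CI_i$ has length at most $b+b'$.*

Thus every discovery of STS at level $q$ receives a bounded interval at FCR level $q$, and no discovery is lost. Alternatively, one may select at level $q'=2(q-\gamma)/(1-\gamma)$, which approaches $2q$ as $\gamma\to0$.

The length bound does not depend on $m$. For $q'=q=0.1$ it is about $4.16$. The symmetric intervals of Benjamini and Yekutieli (2005) have length about $6.58$ at this level when $1\%$ of the effects are selected.

## 4. Directional control under dependence

Let $\mathbf z=\boldsymbol\theta+\boldsymbol\varepsilon$, where $\boldsymbol\varepsilon\sim N(0,\Sigma)$ and $\Sigma$ is a nonsingular correlation matrix. The analyst need not know $\Sigma$.

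**Assumption 3.** After changing the signs of some coordinates, the off-diagonal entries of $\Omega=\Sigma^{-1}$ are nonpositive.

This covers first-order autoregressions, Gaussian Markov trees, spatial fields with nonnegative partial correlations, and one-factor models with loadings of either sign.

The assumption alone does not make BH valid. Dobriban (2026) found a one-factor model in which two-sided BH has $\mathrm{FDR}>q$. Lei (2026) showed that $\mathrm{FDR}/q$ is unbounded over such models as $q\to0$. Since $\mathrm{FDR}_{\rm dir}\ge\mathrm{FDR}$, a positive result must change the error criterion or restrict the effects. We give results of both kinds.

### 4.1. Fixed effects

Suppose that the sign changes in Assumption 3 have been made. Join $i$ and $j$ by an edge when $\Omega_{ij}<0$, and put $\boldsymbol\beta=\Omega\boldsymbol\theta$. Call $i$ *supported* if there is a path, possibly of length zero, from $i$ to some $j$ with $\beta_j\neq0$, along which every $z$-value has the sign of $\beta_j$.

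Under independence, $i$ is supported exactly when $\operatorname{sgn}z_i=\operatorname{sgn}\theta_i$. The rate of unsupported discoveries is then $\mathrm{FDR}_{\rm dir}$.

**Theorem 4.1 (BH with fixed effects).** *Under Assumption 3, two-sided BH at level $q$ satisfies the following.*

*(a) $\operatorname{Rate}(i\text{ is not supported})\le q$ for every $\boldsymbol\theta\in\mathbb R^m$.*

*(b) If no connected component of the graph carries entries of $\boldsymbol\beta$ of both signs, then $\mathrm{FDR}_{\rm dir}\le q$ and $\mathrm{FSR}\le q/2$.*

For an interpretation, consider marginal screening in a linear model $\mathbf y\sim N(X\boldsymbol\beta,I)$ with unit-norm columns. The scores $\mathbf z=X^\top\mathbf y$ have covariance $\Sigma=X^\top X$ and mean $\Sigma\boldsymbol\beta$. Typically no marginal null is true, even when $\boldsymbol\beta$ is sparse.

If $\Sigma_{ij}=\rho^{|i-j|}$ with $0<\rho<1$, a discovery is supported when its run of equally signed scores contains a predictor whose coefficient has that sign. Part (a) controls the share of the remaining discoveries for every $\rho$ and $\boldsymbol\beta$. Support is informative mainly when the graph is sparse.

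### 4.2. Unimodal effects

Stephens (2017) proposed modelling the effects by a distribution that is unimodal about zero. Call a distribution *symmetric unimodal* if it is a mixture of uniform distributions on $[-a,a]$, $a\ge0$. This allows an atom at zero and includes all scale mixtures of centred normals.

**Theorem 4.2 (BH with unimodal effects).** *Let Assumption 3 hold. Let $\theta_1,\dots,\theta_m$ be independent of each other and of $\boldsymbol\varepsilon$, with symmetric unimodal distributions that may differ. Put $\bar\pi=m^{-1}\sum_iP(\theta_i=0)$. With expectations taken over both effects and noise, two-sided BH at level $q$ satisfies*
$$
\mathrm{FDR}\le\bar\pi q,\qquad
\mathrm{FSR}\le\frac q2,\qquad
\mathrm{FDR}_{\rm dir}\le\frac{(1+\bar\pi)q}2 .
$$
*Moreover, the intervals $z_i\pm\Phi^{-1}\big(1-q|\mathcal R|/(2m)\big)$, $i\in\mathcal R$, have $\mathrm{FCR}\le q$.*

These are the bounds known under independence, and they hold for every $m$, $q$ and correlation strength. The one-factor noise of the counterexamples is therefore harmless for independent symmetric unimodal effects. Sun (2026) asked whether BH is valid at every correlation strength when effects are assigned independently of the factor loadings. Theorem 4.2 answers yes for one factor and this class of effects.

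## 5. Discussion

For independent normal or $t$ statistics, a procedure based on two-sided $p$-values needs no separate directional analysis. Its ordinary FDR guarantee implies a false sign rate of at most half its level. The other half can be spent on more discoveries or on confidence intervals.

The results have three limits.

1. The procedure must ignore the signs when it selects, so the masking procedure of Leung and Tran (2022) is not covered. Some such restriction is necessary: with $m=1$, the one-sided test that selects when $z_1>\Phi^{-1}(1-q)$ has $\mathrm{FSR}=q$ at $\theta_1=0$.
2. Section 4 concerns BH and does not establish the validity of STS under dependence.
3. We have not removed Assumption 3. At $\boldsymbol\theta=0$, either theorem of Section 4 without it would give the two-sided Simes inequality for every Gaussian correlation matrix. Zhang (2026) lists that inequality as open.

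## Appendix A: Additional content for Section 2

### A.1. Proof of Theorem 2.2

We decide whether $i\in I$ from $z_i$ and fresh randomness, independently for each $i$. Conditioning on $I$, or on $I$ and the $p$-values, then preserves independence across coordinates. It suffices to treat one coordinate.

If $\theta_i=0$, always put $i\in I$. Then $p_i$ is uniform, and $P(W_i\mid p_i)=1/2$ by Assumption 1.

Let $\theta_i>0$; the case $\theta_i<0$ follows by reflection. Put $r=f_{i,\theta_i}/f_{i,0}$ and $x(t)=-F_{i,0}^{-1}(t/2)$, so that $|z_i|=x(p_i)$. Under the null distribution, $p_i$ has sub-density $1/2$ on each of $\{z_i<0\}$ and $\{z_i>0\}$. Under $\theta_i$, these sub-densities are therefore
$$
h(t)=\tfrac12\,r(-x(t)),\qquad k(t)=\tfrac12\,r(x(t)),
$$
and $p_i$ has density $g=h+k$. By Assumption 2, $h$ is nondecreasing and
$$
h\le r(0)/2\le k. \tag{A.1}
$$

Let $w$ be any measurable function with $h\le w\le g$. If $z_i<0$, put $i\in I$. If $z_i>0$, put $i\in I$ with probability $(w-h)(p_i)/k(p_i)$. Then (i) holds. The sub-density of $p_i$ on $\{i\in I\}$ is $h+(w-h)=w$, and
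$$
P(W_i\mid i\in I,\ p_i)=h(p_i)/w(p_i). \tag{A.2}
$$
Three choices of $w$ prove the three assertions.

*First choice: $w=r(0)/2$.* This is admissible by (A.1). It is constant, so (ii) holds.

*Second choice: $w=r(0)$, in the normal or $t$ model.* Standardize the normal variance to one. Then $r(z)=e^{-\theta_i^2/2}e^{\theta_iz}$, so
$$
g(t)=r(0)\cosh(\theta_ix(t))\ge r(0).
$$
For a $t$ statistic with $\nu$ degrees of freedom, write $z=Y_0/\sqrt{(Y_1^2+\dots+Y_\nu^2)/\nu}$. Under the null distribution, $\mathbf Y$ is standard normal in $\mathbb R^{\nu+1}$. Its length $\chi$ is independent of $z$, and $Y_0=\chi z/\sqrt{\nu+z^2}$. Conditioning the likelihood ratio $e^{\theta_iY_0-\theta_i^2/2}$ on $z$ gives
$$
r(z)=e^{-\theta_i^2/2}\,\mathbb E\exp\left(\theta_i\chi z/\sqrt{\nu+z^2}\right).
$$
Thus $g/r(0)$ is an average of hyperbolic cosines, and again $g\ge r(0)$.

In both cases $w$ is admissible and constant, which gives (ii). Property (iii) follows from (A.1) and (A.2).

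*Third choice: $w=2h$.* This is admissible because $h\le k$, and (A.2) equals $1/2$. Given $i\in I$, the density of $p_i$ is nondecreasing. Its distribution function is then convex on $[0,1]$, and hence at most $t$. ∎

### A.2. Proof of Theorem 2.1

Construct $I$ independently of $\omega$. Conditionally on $I$, property (ii) lets us apply (1.1) with $N=I$. Averaging over $I$ gives
$$
\operatorname{Rate}(i\in I)\le q. \tag{A.3}
$$
With property (i), this proves (a).

For (b) use the second choice of $w$, and for (c) the third. Then (A.3) still holds. By (i) and (iii),
$$
P(W_i\mid I,p_1,\dots,p_m,\omega)\le\tfrac12\,\mathbf 1(i\in I).
$$
The set $\mathcal R$ is determined by the conditioning variables, so $\mathrm{FSR}\le\frac12\operatorname{Rate}(i\in I)\le q/2$.

Finally, $\mathrm{FDR}_{\rm dir}-\mathrm{FSR}=\operatorname{Rate}(\theta_i=0,\ z_i<0)$. When $\theta_i=0$, the sign of $z_i$ is a fair coin independent of all the $p$-values and of $\omega$. This difference therefore equals $\mathrm{FDR}/2$. ∎

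### A.3. Proof of Theorem 2.3

(a) We may assume that $\kappa=\max_i\kappa(Q_i)$ is finite. Let $w_i=\operatorname{ess\,inf}g_i$. Independently for each $i$, put $i\in I$ with probability $w_i/g_i(p_i)$. Given $I$, the $p$-values are independent and those in $I$ are uniform, so (A.3) holds. Also,
$$
P(E_i\mid p_1,\dots,p_m,\omega)=\frac{h_i(p_i)}{g_i(p_i)}\le\kappa\,P(i\in I\mid p_1,\dots,p_m,\omega).
$$
Hence $\operatorname{Rate}(E_i)\le\kappa q$.

(b) Choose $a,b>0$ with $a>\kappa'b$ such that $\{h>a\}$ and $\{g<b\}$ have positive Lebesgue measure. Choose disjoint subsets $A\subseteq\{h>a\}$ and $B\subseteq\{g<b\}$ of equal positive measure. Then $\int_Ah>\kappa'\int_Bg$.

Let $N_A$ and $N_B$ count the $p$-values in these sets. We use a randomized form of the mirror estimate of Barber and Candès (2015). With probability $1\wedge\{qN_A/(1+N_B)\}$, select $\{i:p_i\in A\}$. Otherwise select nothing.

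To check (1.1), let $V_A$ and $V_B$ be the corresponding counts of nulls. Given $V_A+V_B=n$, we have $V_A\sim\mathrm{Binomial}(n,1/2)$, and the conditional mean of $V_A/(1+V_B)$ is $1-2^{-n}$. Hence
$$
\mathrm{FDR}\le q\,\mathbb E\left[\frac{V_A}{1+N_B}\right]\le q\,\mathbb E\left[\frac{V_A}{1+V_B}\right]\le q .
$$

Under $Q$, the law of large numbers and bounded convergence give, as $m\to\infty$,
$$
\operatorname{Rate}(E_i)\longrightarrow\min\left\{\frac{\int_Ah}{\int_Ag},\ q\,\frac{\int_Ah}{\int_Bg}\right\},
$$
where the second entry is read as $\infty$ if its denominator vanishes. The second entry exceeds $\kappa'q$. So does the first when $q$ is small enough. ∎

## Appendix B: Additional content for Section 3

### B.1. Stability of STS

We recall a standard property of step-up procedures.

**Lemma B.1.** *Consider a step-up procedure with critical values $0<\alpha_1\le\dots\le\alpha_m$. Let $K_i\ge1$ be its number of rejections after $p_i$ is replaced by $0$. Then $i\in\mathcal R$ if and only if $p_i\le\alpha_{K_i}$, and in that case $|\mathcal R|=K_i$.*

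*Proof.* The number $|\mathcal R|$ is the largest $k$ such that at least $k$ of the $p$-values are at most $\alpha_k$. Thus $|\mathcal R|\le K_i$, and $i\in\mathcal R$ implies $p_i\le\alpha_{K_i}$. Conversely, if $p_i\le\alpha_{K_i}$, then replacing $p_i$ by $0$ does not change the count at $\alpha_{K_i}$. Hence $|\mathcal R|\ge K_i$ and $i\in\mathcal R$. ∎

For STS, let $\hat\pi_i$ and $k_i$ be the estimate and the rejection count after $p_i$ is replaced by $0$. Put $t_i=\lambda\wedge qk_i/(m\hat\pi_i)$. If $p_i>\lambda$, then $i\notin\mathcal R$ and $p_i>t_i$. If $p_i\le\lambda$, then $\hat\pi=\hat\pi_i$, and Lemma B.1 applies to the critical values (2.2). So STS is stable.

### B.2. Proof of Theorem 3.1

For $x>c$, put $S_\mu(x)=\bar\Phi(x-\mu)/\bar\Phi(c-\mu)$. This is the survival function of $X\sim N(\mu,1)$ conditioned on $X\ge c$. As a function of $\mu$, it increases continuously and strictly from $0$ to $1$. Hence $L_i$ is well defined almost surely.

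Since $S_\mu(x)\ge\bar\Phi(x-\mu)$, we have $L_i\le|z_i|-b$. The intervals are therefore nonempty, and they are bounded and sign-determining by construction.

If $x\ge c+b'$, then $S_{x-b'}(x)\le(\gamma/4)/(1/2)=\gamma/2$. So $|z_i|\ge c_i+b'$ implies $L_i\ge|z_i|-b'$, which proves the length bound.

Now fix $i$ and condition on $\omega$ and $(z_j)_{j\ne i}$. This fixes $c=c_i$ and $k_i$. Put $X=z_i$ if $\theta_i>0$ and $X=-z_i$ otherwise, so that $X\sim N(\mu,1)$ with $\mu=|\theta_i|$. Up to a null set,
$$
\{i\in\mathcal R\}\setminus W_i=\{X\ge c\}.
$$
On this event, $\theta_i\notin CI_i$ implies $\mu\le L_i$ or $X<\mu-b$. This includes the case $\theta_i=0$, because the interval for a negative $z_i$ contains $0$ unless $L_i>0$.

Given $X\ge c$, the event $\{\mu\le L_i\}=\{S_\mu(X)\le\gamma/2\}$ has probability $\gamma/2$. The event $\{X<\mu-b\}$ has probability at most $\gamma/2$, since the conditioning makes $X$ stochastically larger. Hence, conditionally,
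$$
P(i\in\mathcal R,\ W_i^c,\ \theta_i\notin CI_i)\le\gamma\,P(i\in\mathcal R,\ W_i^c).
$$
Divide by $k_i$, take expectations and sum over $i$. This yields
$$
\mathrm{FCR}\le\mathrm{FSR}+\gamma\operatorname{Rate}(W_i^c)\le\mathrm{FSR}+\gamma(1-\mathrm{FSR}).
$$
Theorem 2.1(b) gives $\mathrm{FSR}\le q'/2$, which completes the proof. ∎

## Appendix C: Additional content for Section 4

### C.1. Preliminary results

A density $f$ is multivariate totally positive of order two (MTP$_2$) if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, with coordinatewise maxima and minima. Multiplying by positive functions of single coordinates preserves this property. We quote two results.

**(F1)** If $\mathbf Y$ is a centred Gaussian vector whose precision matrix has nonpositive off-diagonal entries, then $|\mathbf Y|=(|Y_i|)_i$ has an MTP$_2$ density (Karlin and Rinott, 1981).

**(F2)** If $\mathbf X$ has an MTP$_2$ density, and $\psi,\psi'$ are bounded and coordinatewise nondecreasing, then $\operatorname{Cov}(\psi(\mathbf X),\psi'(\mathbf X))\ge0$, and $\mathbb E[\psi(\mathbf X)\mid X_i=x]$ is nondecreasing in $x$ (Karlin and Rinott, 1980). In particular, $\mathbb E[\psi(\mathbf X)\mid X_i\ge c]$ is nondecreasing in $c$.

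The next lemma is the telescoping argument of Benjamini and Yekutieli (2001).

**Lemma C.1.** *Let $K\in[m]$ and $u\in[0,1]$ be random, with $0<P(u\le t)\le t$ for $t\in(0,1]$. Suppose that $P(K\le k\mid u\le t)$ is nondecreasing in $t$ for each $k$. Then*
$$
\mathbb E\left[\frac{\mathbf 1(u\le qK/m)}K\right]\le\frac qm .
$$

*Proof.* With $t_k=qk/m$, the left side is at most
$$
\frac qm\sum_{k=1}^m\big\{P(K\le k\mid u\le t_k)-P(K\le k-1\mid u\le t_k)\big\}.
$$
For $k\ge2$, replacing $t_k$ by $t_{k-1}$ in the subtracted term can only increase the sum. The resulting sum telescopes to $1$. ∎

### C.2. Proof of Theorem 4.1

We again construct latent nulls. The construction adapts the random-cluster coupling of Edwards and Sokal (1988), in the form used for Gaussian fields by Lupu (2016).

*Step 1: the latent set.* Put $J_{ij}=-\Omega_{ij}\ge0$ for $i\ne j$. The density of $\mathbf z$ is proportional to
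$$
\exp\Big(-\tfrac12\sum_i\Omega_{ii}z_i^2+\sum_{i<j}J_{ij}z_iz_j+\sum_i\beta_iz_i\Big). \tag{C.1}
$$
Given $\mathbf z$, make the following choices independently:

- *open* each edge $\{i,j\}$ with probability $1-e^{-2(J_{ij}z_iz_j)_+}$;
- *mark* each vertex $i$ with probability $1-e^{-2(\beta_iz_i)_+}$.

Let $C$ be the set of vertices joined to a marked vertex by a path of open edges, possibly of length zero. Put $I=[m]\setminus C$.

An open edge joins two $z$-values of the same sign, and a marked vertex $j$ has $\beta_jz_j>0$. So every vertex of $C$ is supported.

*Step 2: the conditional distribution.* Fix $C_0\subseteq[m]$ with complement $I_0$. The event $\{C=C_0\}$ requires exactly three things:

- every vertex of $C_0$ is joined by open edges within $C_0$ to a marked vertex;
- no vertex of $I_0$ is marked;
- no edge between $I_0$ and $C_0$ is open.

These involve disjoint sets of choices. Hence, for some function $a$,
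$$
P(C=C_0\mid\mathbf z)=a(\mathbf z_{C_0})\prod_{i\in I_0}e^{-2(\beta_iz_i)_+}\prod_{i\in I_0,\ j\in C_0}e^{-2(J_{ij}z_iz_j)_+}.
$$
Multiply this by (C.1) and use $y-2y_+=-|y|$. Given $\mathcal G=\sigma(C,\mathbf z_C)$, the density of $\mathbf z_I$ is then proportional to
$$
\exp\Big(-\tfrac12\mathbf z_I^\top\Omega_{II}\mathbf z_I-\sum_{i\in I}\eta_i|z_i|\Big),
\qquad
\eta_i=|\beta_i|+\sum_{j\in C}J_{ij}|z_j|\ge0. \tag{C.2}
$$

*Step 3: the members of $I$ behave like nulls.* Work conditionally on $\mathcal G$, and let $\mathbf Y\sim N(0,(\Omega_{II})^{-1})$. This covariance matrix is the conditional covariance of $\boldsymbol\varepsilon_I$ given $\boldsymbol\varepsilon_C$ for fixed index sets, so $\operatorname{Var}(Y_i)\le1$.

By (C.2), the distribution of $|\mathbf z_I|$ is that of $|\mathbf Y|$ reweighted by $\prod_{i\in I}e^{-\eta_i|Y_i|}$. It is therefore MTP$_2$ by (F1). The weight is nonincreasing, so the covariance inequality in (F2) gives
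$$
P(|z_i|\ge c\mid\mathcal G)\le P(|Y_i|\ge c)\le2\bar\Phi(c),\qquad i\in I,\ c\ge0.
$$
Thus $p_i$ is conditionally conservative for each $i\in I$.

*Step 4: conclusion.* For $i\in I$, let $K_i$ be as in Lemma B.1 for BH. With $\mathbf z_C$ fixed, $K_i$ is a nondecreasing function of $|\mathbf z_I|$. By Step 3 and (F2), Lemma C.1 applies conditionally to $(K_i,p_i)$. Hence
$$
\mathbb E\left[\frac{|\mathcal R\cap I|}{1\vee|\mathcal R|}\,\Big|\,\mathcal G\right]
=\sum_{i\in I}\mathbb E\left[\frac{\mathbf 1(p_i\le qK_i/m)}{K_i}\,\Big|\,\mathcal G\right]
\le\frac{q|I|}m\le q .
$$
Every unsupported index lies in $I$, which proves (a).

For (b), recall that the inverse of a positive definite matrix with nonpositive off-diagonal entries is strictly positive within each connected component of its graph, and zero between components. Since $\boldsymbol\theta=\Sigma\boldsymbol\beta$, the hypothesis implies that $\theta_i$ has the sign of every nonzero $\beta_j$ in its component. Every $i\in C$ is therefore correctly signed, and $\mathrm{FDR}_{\rm dir}\le\operatorname{Rate}(i\in I)\le q$.

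The density (C.2) is invariant under $\mathbf z_I\mapsto-\mathbf z_I$. This map leaves $\mathcal R$ unchanged and exchanges $W_i$ with its complement for each $i\in I$, up to null sets. Hence $\mathrm{FSR}=\frac12\operatorname{Rate}(i\in I)\le q/2$. ∎

### C.3. Proof of Theorem 4.2

If $\theta$ is uniform on $[-a,a]$ with $a>0$, then $P(|\theta+y|\le c)$ is proportional to the length of $[-a,a]\cap[-c-y,c-y]$. This is an even function of $y$ that is nonincreasing in $|y|$. The same holds for $a=0$, and therefore for every symmetric unimodal distribution.

It follows that, given $\boldsymbol\varepsilon$, the variables $|z_j|$ are independent. The distribution of $|z_j|$ depends only on $|\varepsilon_j|$ and increases stochastically with it.

Fix $i$, and let $K_i$ be as in Lemma B.1 for BH. It is a nondecreasing function of $(|z_j|)_{j\ne i}$. So for each $k$ there is a coordinatewise nondecreasing function $\psi_k$ with
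$$
P(K_i>k\mid\boldsymbol\varepsilon,\theta_i)=\psi_k(|\boldsymbol\varepsilon|). \tag{C.3}
$$
The variable $u_i=2\bar\Phi(|\varepsilon_i|)$ is uniform. By (F1) and (F2), Lemma C.1 applies to $(K_i,u_i)$, and so
$$
\mathbb E\,T_i\le\frac qm,\qquad T_i=\frac{\mathbf 1(u_i\le qK_i/m)}{K_i}.
$$
By (C.3) and the symmetry $\boldsymbol\varepsilon\mapsto-\boldsymbol\varepsilon$, the variables $T_i$, $\theta_i$ and $\operatorname{sgn}\varepsilon_i$ are mutually independent.

If $\theta_i=0$, or if $z_i$ and $\theta_i$ have opposite signs, then $|z_i|\le|\varepsilon_i|$ and $\operatorname{sgn}z_i=\operatorname{sgn}\varepsilon_i$. In that case $u_i\le p_i$, and Lemma B.1 gives
$$
\frac{\mathbf 1(i\in\mathcal R)}{1\vee|\mathcal R|}\le T_i .
$$
We apply this to each error event.

- The event $\{\theta_i=0\}$ contributes at most $P(\theta_i=0)\,q/m$.
- The event $W_i$ forces $\varepsilon_i$ to have a sign determined by $\theta_i$. It contributes at most $q/(2m)$.
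- The event $\{\operatorname{sgn}z_i\ne\operatorname{sgn}\theta_i\}$ forces $\theta_i\varepsilon_i\le0$. It contributes at most $\{1+P(\theta_i=0)\}\,q/(2m)$.

Summing over $i$ gives the three bounds.

Finally, if $i\in\mathcal R$ and its interval misses $\theta_i$, then $u_i\le q|\mathcal R|/m=qK_i/m$. Hence $\mathrm{FCR}\le\sum_i\mathbb E\,T_i\le q$. ∎
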